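\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Kruskal--Katona theorems and stability for subgraph counts:
Exact answers to a problem of Erd\H{o}s and Alon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(m,H)$ be the maximum number of copies of a fixed graph $H$ in a graph with $m$ edges. The Kruskal--Katona theorem determines $N(m,H)$ when $H$ is complete. In 1981, Alon showed that complete host graphs are asymptotically optimal precisely when $H$ has a fractional perfect matching. We determine $N(m,H)$ exactly, for all large $m$, for every such $H$ in which no component is a single edge. This covers all Hamiltonian graphs, all regular graphs of degree at least two, and all paths of odd length at least three. The maximum is always attained by one of three explicit graphs, and each of the three is needed.

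The proof rests on a stability theorem that holds in every uniformity. If an $r$-uniform hypergraph $H$ on $h$ vertices has a fractional perfect matching and is not itself a matching, then every $r$-uniform hypergraph $G$ with $\binom xr$ edges, $x$ large, contains at most $x(x-1)\cdots(x-h+1)/|\Aut(H)|$ copies of $H$. The loss is at least linear in the edit distance from $G$ to a clique. As a consequence, we characterize the hypergraphs $H$ for which large cliques are extremal. Our approach transfers the $\varepsilon$-core method of Fang, Lin and Zhai from the spectral radius to subgraph counts.
\end{abstract}

\section{Introduction}

A basic question in extremal combinatorics is how many copies of a given configuration can be formed with a prescribed number of edges. For $r$-uniform hypergraphs ($r$-graphs) $G$ and $H$, let $N(G,H)$ be the number of copies of $H$ in $G$. Let $N(m,H)$ be the maximum of $N(G,H)$ over all $r$-graphs $G$ with $m$ edges, and call $G$ \emph{extremal} if it attains this maximum. We always assume that $H$ has no isolated vertices, and we ignore those of $G$. For complete $H$, the answer is classical.

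\begin{thm}[Kruskal \cite{Kr}, Katona \cite{Ka}, Lov\'asz \cite{Lo}]\label{thm:KK}
Let $h>r\ge2$. For every $m$, the first $m$ sets of size $r$ in the colexicographic order form an extremal $r$-graph for $K_h^{(r)}$. If $m=\binom xr$ with real $x\ge h$, then $N(m,K_h^{(r)})\le\binom xh$.
\end{thm}

The question for other graphs goes back to Erd\H{o}s and was taken up by Alon \cite{A81}. A \emph{fractional edge cover} of $H$ is a weighting $w:E(H)\to[0,1]$ such that $\sum_{e\ni v}w_e\ge1$ for every vertex $v$. It is a \emph{fractional perfect matching} if equality holds at every vertex. Let $\rho^*(H)$ be the least total weight of a fractional edge cover. If $H$ has $h$ vertices, then $\rho^*(H)\ge h/r$, with equality exactly when $H$ has a fractional perfect matching.

\begin{thm}[Alon \cite{A81}, Friedgut and Kahn \cite{FK}]\label{thm:AFK}
For every $r$-graph $H$, we have $N(m,H)=\Theta(m^{\rho^*(H)})$. If $H$ is a graph on $h$ vertices with a fractional perfect matching, then
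\[
N(m,H)=\big(1+O(m^{-1/2})\big)\frac{(2m)^{h/2}}{|\Aut(H)|}.
\]
\end{thm}

Kuang and Wang \cite{KW} recently proved Alon's conjecture that $N(m,H)/m^{\rho^*(H)}$ converges for every graph $H$. Exact results are much scarcer. Alon \cite{A86} and F\"uredi \cite{Fu} treated certain star forests. Bollob\'as and Sarkar \cite{BS1} gave a bound for paths of length three that is attained by complete graphs, and later settled paths of length four for large $m$ \cite{BS2}. Rivin \cite{Ri} bounded the number of cycles by means of power sums of eigenvalues. To our knowledge, no exact theorem is available for a general class of graphs. We study the exact form of the question in the range where cliques are asymptotically optimal.

\begin{prob}\label{prob}
Let $H$ have a fractional perfect matching. Determine $N(m,H)$ exactly for all large $m$. In particular, for which $H$ do the conclusions of Theorem \ref{thm:KK} remain true?
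\end{prob}

\subsection{A Lov\'asz-type bound and its stability}

Write $(x)_j=x(x-1)\cdots(x-j+1)$. Let $I(G)=|\Aut(H)|\,N(G,H)$ be the number of \emph{embeddings} of $H$ in $G$, that is, injections that send edges to edges. The distance from an $r$-graph $G$ to the nearest clique is
\[
\dist(G)=\min_{K\subseteq V(G)}\Big|E(G)\,\triangle\,\binom Kr\Big|.
\]

\begin{thm}\label{thm:stab}
Let $r\ge2$, and let $H$ be an $r$-graph on $h$ vertices that has a fractional perfect matching and is not a matching. There exist $c>0$ and $m_0$ such that every $r$-graph $G$ with $m=\binom xr\ge m_0$ edges, where $x\ge r$ is real, satisfies
\[
I(G)\le (x)_h-c\,m^{h/r-1}\dist(G).
\]
\end{thm}

For cliques $H$, a stability theorem was proved by Keevash \cite{Ke}. The last term in Theorem \ref{thm:stab} has the right order. Indeed, deleting $f\le\frac12\binom{n-1}{r-1}$ edges from $K_n^{(r)}$ gives an $r$-graph at distance $f$ from a clique and destroys only $O(fn^{h-r})$ embeddings. The hypotheses on $H$ cannot be weakened either.

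\begin{cor}\label{cor:clique}
For an $r$-graph $H$ with at least two edges, the following are equivalent:

{\rm (i)} $H$ has a fractional perfect matching and is not a matching;

{\rm (ii)} for all large $n$, the only extremal $r$-graph with $\binom nr$ edges is $K_n^{(r)}$;

{\rm (iii)} $K_n^{(r)}$ is extremal for infinitely many $n$.
\end{cor}

\subsection{The exact maximum for graphs}

Now let $r=2$, and write $m=\binom d2+t$ with $0\le t<d$. We use three graphs with $m$ edges.
\begin{itemize}
\item The \emph{quasi-complete graph} $Q_m$ is $K_d$ with one new vertex joined to $t$ of its vertices. This is the graph in Theorem \ref{thm:KK}.
\item The graph $R_m$ is $K_d$ with $t$ pendant edges attached at distinct vertices.
\item When $t=d-3$, the graph $T_m$ is $K_{d+1}$ with the edges of a triangle removed.
\end{itemize}

Our main result answers Problem \ref{prob} for every connected graph, the case $H=K_2$ being trivial, and for many disconnected ones.

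\begin{thm}\label{thm:exact}
Let $H$ be a graph with a fractional perfect matching and with no component $K_2$. For all sufficiently large $m=\binom d2+t$, the following hold.

{\rm (i)} If $t=d-3$, and $H$ is triangle-free with maximum degree at least three, then $T_m$ is the unique extremal graph.

{\rm (ii)} In all other cases, $N(m,H)=\max\{N(Q_m,H),N(R_m,H)\}$.

{\rm (iii)} In {\rm (ii)}, if $H$ has at most one leaf or has a vertex of degree two, then $N(m,H)=N(Q_m,H)$.
\end{thm}

All these values are explicit. Suppose that $H$ has $h$ vertices, of which $h_j$ have degree $j$, and put $\ell=h_1$. A pendant edge has weight one in any fractional perfect matching, so no two leaves of $H$ have the same neighbor. Hence
\begin{equation}\label{eq:values}
I(Q_m)=(d)_h+\sum_{j\ge1}h_j\,(t)_j\,(d-j)_{h-1-j},\qquad
I(R_m)=\sum_{i=0}^{\ell}\binom{\ell}{i}(t)_i\,(d-i)_{h-2i}.
\end{equation}
In case (i), we shall see that $I(T_m)=I(Q_m)+\sum_j h_j\,(j)_3\,(d-3)_{h-4}$. For example, for the cycle $C_h$ and all large $m$,
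\[
N(m,C_h)=\frac{(d)_h}{2h}+\binom t2(d-2)_{h-3}.
\]
For the path $P_h$ on an even number $h\ge4$ of vertices and all large $m$,
\[
N(m,P_h)=\frac{(d)_h}{2}+t\,(d-1)_{h-2}+(h-2)\binom t2(d-2)_{h-3}.
\]

If $H$ has at least two leaves and no vertex of degree two, then \eqref{eq:values} gives $I(R_m)>I(Q_m)$ for $t=2$. Together with Theorem \ref{thm:exact} and Corollary \ref{cor:clique}, this identifies the graphs that obey the Kruskal--Katona theorem.

\begin{cor}
Let $H$ be a graph with no component $K_2$. Then $Q_m$ is extremal for all large $m$ if and only if the following three conditions hold: $H$ has a fractional perfect matching; $H$ contains a triangle or has maximum degree at most two; and $H$ has at most one leaf or has a vertex of degree two.
\end{cor}

\subsection{The core method}

Our strategy comes from the work of Fang, Lin and Zhai \cite{FLZ} on edge-spectral supersaturation. They repeatedly discard a small set of edges whenever this raises the normalized spectral radius by a definite amount per edge. Since that quantity is bounded, few edges are lost, and the resulting \emph{$\varepsilon$-core} has no vertex of small degree. Their procedure refines the deletion of single light edges \cite{Ni,LLZ} and is related to the progressive induction of Simonovits \cite{Si}.

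We run the same procedure with the deficit $(x)_h-I(G)$ as the potential. Two estimates take the place of the Perron vector and the spectral stability theorem. Lemma \ref{lem:light} shows that deleting a vertex of small degree lowers the deficit, and Lemma \ref{lem:dense} bounds the deficit of a core. The first combines the entropy argument of Friedgut and Kahn \cite{FK} with Pinsker's inequality. Entropy has been used for stability in a similar way in \cite{EFKY,HMS}, and bounding the cliques through a vertex by its degree is the basis of Keevash's proof of Lov\'asz's bound \cite{Ke}.

\section{Preliminaries}

In Sections 2 and 3, $H$ is as in Theorem \ref{thm:stab} and $w$ is a fixed fractional perfect matching of $H$. Thus $h>r$ and $\sum_ew_e=h/r$. Implicit constants depend only on $H$.

For an $r$-graph $G$ with $m=\binom xr$ edges, put $M=r!\,m$ and $D(u)=(r-1)!\deg_G(u)$. These are the number of ordered edges and the number of ordered edges starting at $u$. Define
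\[
\psi(m)=(x)_h,\qquad \df(G)=\psi(m)-I(G).
\]
As a function of the real variable $m$, $\psi$ satisfies
\begin{equation}\label{eq:psi}
\psi(m)=\big(1+O(1/x)\big)M^{h/r},\qquad
\psi'(m)=\big(h+O(1/x)\big)(r-1)!\,M^{h/r-1}.
\end{equation}

Call an edge $e$ of $H$ \emph{active} if $w_e>0$. Two vertices are \emph{equivalent} if they lie in the same active edges, and the equivalence classes are called \emph{atoms}. We record two facts.

\smallskip
(A1) If $a$ and $a'$ are not equivalent, then some active edge contains $a$ but not $a'$. This holds because the active edges at each vertex have total weight one.

(A2) Some edge $e^*$ of $H$ meets at least two atoms. Indeed, atoms have at most $r$ vertices, so otherwise every edge would be an atom and $H$ would be a matching.

\subsection{Two lemmas on entropy}

Let $X=(X_a)_{a\in V}$ be a random vector with finite range, and let $\Ent$ denote Shannon entropy. For $A\subseteq V$, let
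\[
\kappa(A)=\Ent(X_A)+\Ent(X_{V\setminus A})-\Ent(X)
\]
be the mutual information between $X_A$ and the other coordinates. The function $\kappa$ is non-negative, submodular and invariant under complementation. In particular, $\kappa(A\cap B)\le\kappa(A)+\kappa(B)$.

We use two standard consequences of Pinsker's inequality \cite{CT}, where distances are in total variation. If $Y$ takes values in $\mathcal T$ and $\Ent(Y)=\log|\mathcal T|-o(1)$, then $Y$ is $o(1)$-close to uniform on $\mathcal T$. If $\sum_i\Ent(Y_i)-\Ent(Y_1,\dots,Y_p)=o(1)$, then $(Y_1,\dots,Y_p)$ is $o(1)$-close to the product of its marginals.

The next lemma is Shearer's inequality \cite{CGFS} with a remainder term.

\begin{lem}\label{lem:shearer}
Let $z_e\ge0$ be weights on subsets of $V$ with $\sum_{e\ni a}z_e=1$ for all $a\in V$. Then for every $f\subseteq V$,
\[
\Ent(X)+z_f\,\kappa(f)\le\sum_ez_e\Ent(X_e).
\]
\end{lem}

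\begin{proof}
Order $V$ so that the elements of $f$ come last. By the chain rule, $\Ent(X_e)\ge\sum_{a\in e}\Ent(X_a\mid X_{<a})$ for every $e$. For $e=f$, the right-hand side equals $\Ent(X_f)-\kappa(f)$. Multiply by $z_e$ and sum over $e$.
\end{proof}

Applying Lemma \ref{lem:shearer} with $z=w$ to a uniformly random embedding gives
\begin{equation}\label{eq:FK}
I(G)\le M^{h/r}.
\end{equation}

A sequence of random variables $Y$ is called \emph{$s$-spread} if any sets that contain $Y$ with probability $1-o(1)$ have at least $(1-o(1))s$ elements. Here $s$ may vary along the sequence.

\begin{lem}\label{lem:spread}
{\rm (i)} Let $\mathcal T$ be a set of $k$-tuples that is closed under permuting coordinates, and let $Y$ be $o(1)$-close to uniform on $\mathcal T$. Then $Y_A$ is $|\mathcal T|^{|A|/k}$-spread for every $A\subseteq[k]$.

{\rm (ii)} Let $p$ be fixed. If $(Y_1,\dots,Y_p)$ is $o(1)$-close to the product of its marginals and each $Y_i$ is $s_i$-spread, then $(Y_1,\dots,Y_p)$ is $s_1\cdots s_p$-spread.
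\end{lem}

\begin{proof}
(i) We may assume that $A\ne\varnothing$. Suppose that $Y_A\in\mathcal S$ with probability $1-o(1)$. Let $\mathcal T'$ consist of the tuples of $\mathcal T$ all of whose $k!$ rearrangements have their $A$-part in $\mathcal S$. By the union bound, $|\mathcal T'|=(1-o(1))|\mathcal T|$. Every projection of $\mathcal T'$ onto $|A|$ coordinates has at most $|\mathcal S|$ elements. Apply Lemma \ref{lem:shearer} to a uniform element of $\mathcal T'$, with equal weights on the $|A|$-subsets of $[k]$. This gives $|\mathcal T'|\le|\mathcal S|^{k/|A|}$.

(ii) We may assume that the $Y_i$ are independent and, by induction, that $p=2$. Let $\mathcal S$ have probability $1-\varepsilon$, where $\varepsilon=o(1)$. With probability at least $1-\sqrt\varepsilon$, the section of $\mathcal S$ at $Y_1$ has probability at least $1-\sqrt\varepsilon$. So there are at least $(1-o(1))s_1$ such sections, and the smallest has at least $(1-o(1))s_2$ elements.
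\end{proof}

\subsection{Vertices of small degree and almost complete hypergraphs}

\begin{lem}\label{lem:light}
For every $\eta\in(0,1)$ there exists $c_1>0$ such that the following holds. If $u$ is a vertex of an $r$-graph $G$ and $D(u)\le(1-\eta)M^{1-1/r}$, then
\[
I(G)-I(G-u)\le(h-c_1)\,D(u)\,M^{h/r-1}.
\]
\end{lem}

\begin{proof}
Write $D=D(u)$, and assume that $D>0$. Let $\mathcal L$ be the set of the $D$ ordered $(r-1)$-tuples that form an edge with $u$. For $v\in V(H)$, let $I_v$ be the number of embeddings that send $v$ to $u$. Thus $I(G)-I(G-u)=\sum_vI_v$.

If $I_v>0$, let $X$ be a uniformly random such embedding. Then $\Ent(X_e)\le\log D$ for edges $e\ni v$, and $\Ent(X_e)\le\log M$ for the other edges. These two kinds of edges have total weights $1$ and $h/r-1$. By Lemma \ref{lem:shearer},
\begin{equation}\label{eq:rooted}
\log I_v=\Ent(X)\le\sum_ew_e\Ent(X_e)\le\log\big(DM^{h/r-1}\big).
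\end{equation}

Fix $v\in e^*$. If the lemma fails, then there is a sequence of pairs $(G,u)$ satisfying its hypothesis for which $I_v=(1-o(1))DM^{h/r-1}$. Both inequalities in \eqref{eq:rooted} are then tight up to $o(1)$. Hence every active edge $e$ has the following properties:
\begin{itemize}
\item $\kappa(e)=o(1)$, by Lemma \ref{lem:shearer};
\item if $v\in e$, then $X_{e\setminus\{v\}}$ is $o(1)$-close to uniform on $\mathcal L$;
\item if $v\notin e$, then $X_e$ is $o(1)$-close to uniform on the $M$ ordered edges of $G$.
\end{itemize}
Every atom is an intersection of active edges and their complements, so $\kappa(B)=o(1)$ for every atom $B$.

Split $e^*\setminus\{v\}$ according to the atoms into parts $A_0,A_1,\dots,A_p$. Here $A_0$ is the possibly empty part in the atom of $v$. By (A2), $a:=|A_0|\le r-2$. The mutual information between $X_{A_i}$ and $(X_{A_0},\dots,X_{A_{i-1}})$ is at most the value of $\kappa$ on the atom containing $A_i$. Therefore $(X_{A_0},\dots,X_{A_p})$ is $o(1)$-close to the product of its marginals.

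The set $A_0$ lies in an active edge through $v$. By (A1), each $A_i$ with $i\ge1$ lies in an active edge avoiding $v$. Lemma \ref{lem:spread} now shows that $X_{e^*\setminus\{v\}}$ is $D^{a/(r-1)}M^{(r-1-a)/r}$-spread. But this vector always lies in $\mathcal L$, so
\[
D\ge(1-o(1))D^{a/(r-1)}M^{(r-1-a)/r}.
\]
Since $a<r-1$, we obtain $D\ge(1-o(1))M^{1-1/r}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:dense}
There exist $\xi\in(0,1)$ and $c_2>0$ such that the following holds for large $n$. If $G$ is an $n$-vertex $r$-graph with $\binom nr-f$ edges and $D(u)\ge(1-\xi)n^{r-1}$ for all $u$, then $\df(G)\ge c_2fn^{h-r}$.
\end{lem}

\begin{proof}
For a weighting $z$ of $E(H)$ and $S\subseteq V(H)$, put $z(S)=\sum_{e\supseteq S}z_e$. For $0\le j\le r$, put
\[
\sigma_j(z)=\binom rj^{-1}\sum_{|S|=j}z(S)^2.
\]
Let $2\le j\le r$. Since $w(S)\le1$ for $|S|=j$, we have $\sigma_j(w)\le\binom rj^{-1}\sum_{|S|=j}w(S)=h/r$. Obtain $z$ from $w$ by adding $\theta>0$ to the weight of $e^*$. Then
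\[
\sigma_j(z)\le\frac hr+2\theta\binom rj^{-1}\sum_{S\subseteq e^*,\,|S|=j}w(S)+\theta^2,
\qquad
\frac rh\,z(\varnothing)^2\ge\frac hr+2\theta .
\]
Some $j$-subset $S$ of $e^*$ meets two atoms, and $w(S)<1$ for this set by (A1). We can therefore fix $\theta$ so small that
\begin{equation}\label{eq:sigma}
\max_{2\le j\le r}\sigma_j(z)<\frac rh\,z(\varnothing)^2.
\end{equation}

Assume that $f>0$, since otherwise $\df(G)=0$. Let $\phi(x_1,\dots,x_r)$ be $1$ if $x_1,\dots,x_r$ are distinct vertices of $G$ that do not form an edge, and $0$ otherwise. For independent uniform arguments, its mean is $p=r!f/n^r$. Take the orthogonal decomposition of Hoeffding \cite{Ho},
\[
\phi(x)=\sum_{S\subseteq[r]}\phi_{|S|}(x_S),
\]
where $\phi_j$ is symmetric and has mean zero in each of its $j$ variables. Put $\alpha_j=\binom rj\mathbb E\phi_j^2$, so that $\sum_j\alpha_j=\mathbb E\phi^2=p$. The degree condition gives $\mathbb E[\phi\mid x_1]\le\xi$. Hence
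\[
\alpha_0+\alpha_1/r=\mathbb E\big(\mathbb E[\phi\mid x_1]^2\big)\le\xi p .
\]

Let $X$ be a uniformly random map from $V(H)$ to $V(G)$, and set
\[
Z=\sum_ez_e\,\phi(X_e)=\sum_Sz(S)\,\phi_{|S|}(X_S).
\]
Then $\mathbb EZ=z(\varnothing)p$, and orthogonality gives
\[
\mathbb EZ^2=\sum_j\sigma_j(z)\alpha_j\le\Big(\max_{2\le j\le r}\sigma_j(z)+O(\xi)\Big)p .
\]
By \eqref{eq:sigma}, if $\xi$ is small enough, then there is a constant $\gamma>0$ with
\[
\Pr(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{h+3\gamma}{r}\,p .
\]
The probability that $Z>0$ and $X$ is not injective is $O(p/n)$. An injection with $Z>0$ is not an embedding, so for large $n$,
\[
I(G)\le(n)_h-(h+2\gamma)(r-1)!\,fn^{h-r}.
\]
On the other hand, \eqref{eq:psi} gives $\psi\big(\binom nr-f\big)\ge(n)_h-(h+\gamma)(r-1)!\,fn^{h-r}$. The lemma follows.
\end{proof}

\section{Proofs of Theorem \ref{thm:stab} and Corollary \ref{cor:clique}}

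The following definition is our counterpart of the $\varepsilon$-core of \cite{FLZ}.

\begin{definition}
A vertex $u$ of an $r$-graph $G$ is {\bf $\eta$-light} if $D(u)\le(1-\eta)M^{1-1/r}$. An $r$-graph with at least one edge and no $\eta$-light vertex is an {\bf $\eta$-core}.
\end{definition}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
Set $\eta=\xi/r$, with $\xi$ from Lemma \ref{lem:dense}. Starting from $G$, delete $\eta$-light vertices one at a time, with lightness always measured in the current $r$-graph. Stop on reaching an $\eta$-core, or when at most $m/2$ edges remain. Let $G'$ be the final $r$-graph and let $b=m-e(G')$. Each step removes $O(m^{1-1/r})$ edges, so $e(G')\ge m/3$.

Consider a step that deletes $u$, and let $M$ and $D(u)$ refer to the current $r$-graph. By \eqref{eq:psi}, the value of $\psi$ drops by $(h+o(1))D(u)M^{h/r-1}$. By Lemma \ref{lem:light}, the number of embeddings drops by at most $(h-c_1)D(u)M^{h/r-1}$. Summing over all steps, we find a constant $c_3>0$ such that
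\begin{equation}\label{eq:process}
\df(G)\ge\df(G')+c_3\,b\,m^{h/r-1}.
\end{equation}

\noindent\textbf{Case 1. $e(G')\le m/2$.}
By \eqref{eq:psi} and \eqref{eq:FK}, $\df(G')\ge-o(m^{h/r})$. Hence \eqref{eq:process} gives $\df(G)\ge\frac{c_3}3m^{h/r}$. This suffices, as $\dist(G)\le m$.

\smallskip
\noindent\textbf{Case 2. $G'$ is an $\eta$-core.}
Let $G'$ have $n$ vertices and $\binom nr-f$ edges, and let $M$ and $D$ refer to $G'$. Since $\sum_uD(u)=M$ and no vertex is $\eta$-light, we have $(1-\eta)n<M^{1/r}\le n$. Consequently, every vertex $u$ satisfies
\[
D(u)>(1-\eta)^rn^{r-1}\ge(1-\xi)n^{r-1}.
\]
Lemma \ref{lem:dense} gives $\df(G')\ge c_2fn^{h-r}\ge c_4fm^{h/r-1}$ for a constant $c_4>0$. Taking $K=V(G')$ shows that $\dist(G)\le b+f$, and the theorem follows from \eqref{eq:process}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:clique}}]
Theorem \ref{thm:stab} shows that (i) implies (ii), and clearly (ii) implies (iii). Suppose that (i) fails, and let $m=\binom nr$ be large. If $H$ has no fractional perfect matching, then $\rho^*(H)>h/r$, while $N(K_n^{(r)},H)=O(m^{h/r})$. So $K_n^{(r)}$ is not extremal, by Theorem \ref{thm:AFK}. If $H$ is a matching with $j\ge2$ edges, then a matching with $m$ edges contains $\binom mj$ copies of $H$, and $K_n^{(r)}$ contains fewer.
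\end{proof}

\section{Proof of Theorem \ref{thm:exact}}

In this section $r=2$, and $H$ is as in Theorem \ref{thm:exact}. We say that an embedding \emph{uses} a pair of vertices if that pair is the image of an edge of $H$. Define
\[
g(s)=\sum_{v\in V(H)}s^{\deg_H(v)},\qquad \varphi(s)=hs-g(s)\qquad(0\le s\le1).
\]
Since $H$ has a vertex of degree at least two, $g'$ increases strictly from $g'(0)=\ell$ to $g'(1)=2e(H)$. Thus $\varphi$ is strictly concave, and $\varphi(0)=\varphi(1)=0$. Extend $\varphi$ to a continuous function on $\mathbb R$ with period one. Then
\begin{equation}\label{eq:subadd}
\varphi(s+s')\le\varphi(s)+\varphi(s'),\quad\text{with equality only if $s$ or $s'$ is an integer.}
\end{equation}
Indeed, for $s,s'\in(0,1)$, the pair $(s,s')$ is strictly majorized by $(s+s',0)$ if $s+s'\le1$, and by $(1,s+s'-1)$ otherwise.

It suffices to show that every sequence of extremal graphs $G$ with $m\to\infty$ has a subsequence along which the theorem holds. We pass to subsequences freely, and all asymptotic notation refers to the sequence. The argument has five steps.

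\medskip
\textbf{Step 1: Reduction to a graph close to a clique.}
By \eqref{eq:values}, \eqref{eq:psi} and extremality,
\begin{equation}\label{eq:upper}
\df(G)\le\df(Q_m)=\big(\varphi(t/d)+o(1)\big)d^{h-1}.
\end{equation}
Theorem \ref{thm:stab} therefore gives $\dist(G)=O(d)$. Choose $K\subseteq V(G)$ attaining $\dist(G)$, and put $n=|K|$. Let $F$ be the set of non-edges inside $K$, and let $J$ be the set of edges not contained in $K$. Vertices outside $K$ are called \emph{outer}. We have
\[
|F|+|J|=O(n),\qquad n=d+O(1),\qquad |V(G)|=O(n).
\]
By the choice of $K$, every outer vertex has at most $n/2$ neighbors in $K$, and every vertex of $K$ lies in at most $n/2$ pairs of $F$.

\medskip
\textbf{Step 2: A lower bound on the deficit.}
We turn $G$ into the clique on $K$ in two rounds.

In the first round, repeatedly delete an outer vertex whose current degree $k$ is least among the outer vertices, and record the number $k/n$. At most $2|J|/k$ outer vertices are present at that moment. Hence $k\le n/2+O(1)$, and only $O(\sqrt n)$ of these $k$ edges go to outer vertices.

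In the second round, repeatedly choose a vertex of $K$ that lies in the largest number $k$ of current non-edges. Add these $k$ pairs as edges, and record the number $-k/n$.

Let $\theta_1,\dots,\theta_p$ be the non-zero recorded numbers, listed in non-increasing order of absolute value. Then $|\theta_i|\le\frac12+o(1)$ and
\begin{equation}\label{eq:sum}
\sum_i\theta_i=\frac{|J|-|F|}{n}=(d-n)+\frac td+o(1).
\end{equation}

\begin{claim}\label{cl:lower}
We have $\df(G)\ge\big(\sum_i\varphi(\theta_i)-o(1)\big)n^{h-1}$.
\end{claim}

\begin{proof}
The number of edges stays at $\binom n2+O(n)$. So each added or deleted edge changes $\psi$ by $hn^{h-2}+O(n^{h-3})$.

Consider the deletion of an outer vertex $u$ of degree $k$, and count the embeddings that send a given vertex $v$ of degree $j$ to $u$. At most $k^jn^{h-1-j}$ of them send all non-neighbors of $v$ into $K$. Any other one sends some non-neighbor $a$ of $v$ to an outer vertex. As no two leaves have the same neighbor, $H$ has disjoint edges $vv'$ and $aa'$. There are $k$ choices for the image of $v'$, and $O(n)$ choices for the image of $aa'$, which lies in $J$. This accounts for $O(kn^{h-3})$ embeddings. Thus $I$ drops by at most $g(k/n)n^{h-1}+O(kn^{h-3})$, and the deficit drops by at least
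\[
\varphi(k/n)\,n^{h-1}-O(kn^{h-3}).
\]

Next consider the addition of $k$ edges at a vertex $u\in K$. The number of embeddings in the complete graph on $K$ that use at least one of these edges is
\[
\sum_jh_j\big((n-1)_j-(n-1-k)_j\big)(n-1-j)_{h-1-j}
=\big(h-g(1-k/n)\big)n^{h-1}+O(kn^{h-3}).
\]
We must discard those that also use a pair which is still a non-edge. The case where that pair is disjoint from the new edge accounts for $O(k|F|n^{h-4})$ embeddings. By the choice of $u$, a new edge and a remaining non-edge that meet can be chosen in at most $\min\{k^2,2|F|\}\le k\sqrt{2|F|}$ ways. Each choice accounts for $O(n^{h-3})$ embeddings. Hence the deficit drops by at least
\[
\varphi(1-k/n)\,n^{h-1}-O(kn^{h-5/2}).
\]

The values of $k$ over both rounds sum to $|F|+|J|=O(n)$, and the final clique has deficit zero. The claim follows.
\end{proof}

\textbf{Step 3: Elimination of all but one irregular vertex.}

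\begin{claim}\label{cl:one}
We have $\sum_{i\ge2}|\theta_i|=o(1)$.
\end{claim}

\begin{proof}
Write $\theta_A=\sum_{i\in A}\theta_i$. By \eqref{eq:upper}, \eqref{eq:sum} and Claim \ref{cl:lower}, we have $\sum_i\varphi(\theta_i)\le\varphi(\theta_{[p]})+o(1)$. For disjoint $A,B\subseteq[p]$, inequality \eqref{eq:subadd} then gives
\[
\varphi(\theta_A)+\varphi(\theta_B)-\varphi(\theta_A+\theta_B)
\le\sum_i\varphi(\theta_i)-\varphi(\theta_{[p]})=o(1).
\]
By compactness and the equality condition in \eqref{eq:subadd}, one of $\theta_A,\theta_B$ is within $o(1)$ of an integer. Taking $A=\{1\}$ and $B=\{2\}$ shows that $\theta_2=o(1)$.

Suppose that $\sum_{i\ge2}|\theta_i|\ge\varepsilon$ along a subsequence, for a fixed $\varepsilon\in(0,1)$. Among these terms, those of one sign have total absolute value at least $\varepsilon/2$, and each is $o(1)$. So we can choose disjoint $A,B$ such that $|\theta_A|$ and $|\theta_B|$ both equal $\varepsilon/5+o(1)$. This is a contradiction.
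\end{proof}

We may assume that $\theta_1\to\theta$, where $\theta=0$ if $p=0$.

\begin{claim}\label{cl:cases}
One of the following holds:

{\rm (a)} $G=Q_m$;

{\rm (b)} $J=\varnothing$, $n=d+1$, and $|F|=d-t=o(n)$;

{\rm (c)} $F=\varnothing$, $n=d$, and $|J|=t=o(n)$.
\end{claim}

\begin{proof}
Suppose first that $\theta\ne0$. Let $z$ be the vertex at which $\theta_1$ was recorded, and put $K'=K\setminus\{z\}$. By Claim \ref{cl:one}, the set $K'$ spans $o(n)$ non-edges, and only $o(n)$ edges have an end outside $K'\cup\{z\}$. The vertex $z$ has $(\tau+o(1))n$ neighbors in $K'$, where $\tau\in(0,1)$ is congruent to $\theta$ modulo one. In particular, $|V(G)|=n+o(n)$. The following estimates hold in $G$, and also after any one edge has been deleted.
\begin{itemize}
\item An edge with an end $u\notin K'\cup\{z\}$ is used by at most $(\ell+o(1))n^{h-2}$ embeddings. Indeed, $u$ has degree $o(n)$, so only $o(n^{h-2})$ of these embeddings send a non-leaf to $u$.
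\item A pair $zy$ with $y\in K'$, added if it is absent, is used by $(g'(\tau)+o(1))n^{h-2}$ embeddings. Indeed, a vertex of degree $j$ sent to $z$ contributes $(j\tau^{j-1}+o(1))n^{h-2}$ of them.
\item Adding a non-edge inside $K'$ creates at least $(2e(H)-o(1))n^{h-2}$ embeddings.
\end{itemize}
In the last two estimates, the $o(n)$ non-edges inside $K'$ exclude only $o(n^{h-2})$ maps.

Recall that $\ell<g'(\tau)<2e(H)$. If an edge of the first kind existed, replacing it by a new edge from $z$ to $K'$ would increase $I$. If $K'$ spanned a non-edge, moving an edge from $z$ to that position would increase $I$. So neither exists, and $G=Q_m$.

Now suppose that $\theta=0$, so that $|F|+|J|=o(n)$. As above, an edge of $J$ is used by at most $(\ell+o(1))n^{h-2}$ embeddings, whereas adding a pair of $F$ creates at least $(2e(H)-o(1))n^{h-2}$. Hence $F$ or $J$ is empty, and counting edges gives (b) or (c).
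\end{proof}

\textbf{Step 4: A clique with few edges removed.}
Assume (b), and put $q=|F|$. For $S\subseteq F$, let $I_S$ be the number of embeddings of $H$ in the complete graph on $K$ that use every pair of $S$. By inclusion--exclusion, $I(G)=\sum_{S\subseteq F}(-1)^{|S|}I_S$. If $S$ is a star with $j\ge1$ edges, then $I_S$ equals
\[
B_j:=\sum_{v\in V(H)}\big(\deg_H(v)\big)_j\,(n-j-1)_{h-j-1}=O(n^{h-1-j}).
\]
Here $B_j=0$ for $j\ge h$, and $B_2=\Theta(n^{h-3})$. Since $Q_m$ is $K_n$ with a $q$-edge star removed,
\begin{equation}\label{eq:ie}
I(Q_m)-I(G)=\sum_{\substack{S\subseteq F,\ |S|\ge2\\ S\text{ not a star}}}(-1)^{|S|}\big(B_{|S|}-I_S\big).
\end{equation}

\begin{claim}\label{cl:star}
The graph $F$ is a star or a triangle.
\end{claim}

\begin{proof}
Otherwise, the number $\mu$ of pairs of disjoint edges in $F$ is positive. The terms $B_2$ contribute $\mu B_2=\Theta(\mu n^{h-3})$ to \eqref{eq:ie}.

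Every set $S$ in the sum is a triangle or contains two disjoint edges. As $F$ is not a triangle, every triangle in $F$ has an edge that is disjoint from some other edge of $F$. So $F$ has at most $2\mu q$ triangles, and for each $j\ge3$ the sum involves $O(\mu q^{j-2})$ sets of size $j$. Since $q=o(n)$, the terms $B_j$ with $j\ge3$ contribute $o(\mu n^{h-3})$ in total.

The terms $I_S$ with $S$ a triangle appear with a positive sign. Two given disjoint edges are used by $O(n^{h-4})$ embeddings, and each embedding is counted for at most $2^{e(H)}$ sets $S$. So the other terms $I_S$ sum to $O(\mu n^{h-4})$. Therefore $I(Q_m)>I(G)$, contrary to extremality.
\end{proof}

Thus $G=Q_m$, or $t=d-3$ and $G=T_m$. If $H$ contains $\Lambda$ triangles, then \eqref{eq:ie} with $F$ a triangle reads
\begin{equation}\label{eq:tri}
I(T_m)-I(Q_m)=B_3-6\Lambda\,(n-3)_{h-3}.
\end{equation}
For large $n$, this is positive exactly when $\Lambda=0$ and $H$ has a vertex of degree at least three.

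\medskip
\textbf{Step 5: A clique with few edges added.}
Assume (c). We first note that
\begin{equation}\label{eq:indep}
\text{if $\ell\ge1$, then no two outer vertices are adjacent.}
\end{equation}
Indeed, every edge of $H$ has an end of degree at least two, and outer vertices have degree $o(d)$. So an edge between outer vertices is used by $o(d^{h-2})$ embeddings. Replacing it by a pendant edge at $K$ would create at least $(d-1)_{h-2}$ embeddings.

For an outer vertex $u$, let $k_u$ be its number of neighbors in $K$. Put $k=\max_uk_u$ and $b=t-k$. If $J=\varnothing$ or $b=0$, then $G=Q_m$, so assume that $b\ge1$. Write $I=X+Y$, where $X$ counts the embeddings that send some non-leaf of $H$ to an outer vertex. We use the same notation for $Q_m$ and $R_m$. With $E_j=(d-j)_{h-1-j}$, we have
\[
X(Q_m)=\sum_{j\ge2}h_jE_j\,(t)_j,\qquad X(R_m)=0.
\]

\begin{claim}\label{cl:X}
We have
\begin{equation}\label{eq:X}
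X(G)\le\big(1+O(b/d)\big)\sum_{j\ge2}h_jE_j\sum_{u\notin K}\frac{(k_u)_j+(\deg_Gu)_j}{2}.
\end{equation}
Consequently, $X(G)\le\big(1-\frac b{3t}\big)X(Q_m)$.
\end{claim}

\begin{proof}
Consider an embedding together with a non-leaf $v$ that it sends to an outer vertex. Give this pair weight $1$ if all neighbors of $v$ are sent into $K$, and weight $1/2$ otherwise. In the second case $\ell=0$ by \eqref{eq:indep}, so a neighbor of $v$ also gives a pair of weight $1/2$. Hence every embedding counted by $X(G)$ receives total weight at least one.

The graph $G$ has at most $d+1+2b$ vertices. After a vertex of degree $j$ and its neighbors have been placed, the embedding can therefore be completed in at most $(d+2b-j)_{h-1-j}=(1+O(b/d))E_j$ ways. This proves \eqref{eq:X}.

Let $j\ge2$. Any $j$ edges of $J$ have at most one common vertex, so $\sum_u(\deg_Gu)_j\le(t)_j$. Moreover,
\[
\sum_u(k_u)_j\le\Big(1-\frac bt\Big)(t)_j .
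\]
This is trivial if $k<j$. Otherwise, the sum is at most $t\,(k-1)_{j-1}\le\frac{k-1}{t-1}(t)_j\le\frac kt(t)_j$. Thus $X(G)\le(1+O(b/d))(1-\frac b{2t})X(Q_m)$, and the claim follows because $t=o(d)$.
\end{proof}

Let $\nu_i$ be the number of $i$-edge matchings in $J$. Distinct leaves of $H$ have distinct neighbors, and these neighbors are not leaves. Using \eqref{eq:indep}, we obtain
\begin{equation}\label{eq:Y}
Y(G)=\sum_{i=0}^{\ell}(\ell)_i\,\nu_i\,(d-i)_{h-2i}.
\end{equation}
The same formula holds for $Q_m$, where $\nu_i=0$ for $i\ge2$, and for $R_m$, where $\nu_i=\binom ti$. In all three graphs, $\nu_0=1$ and $\nu_1=t$.

\smallskip
\noindent\textbf{Case 1. $\ell\le1$.}
Here $Y(G)=Y(Q_m)$, so Claim \ref{cl:X} gives $I(G)\le I(Q_m)$.

\smallskip
In the remaining two cases, \eqref{eq:indep} gives $k\ge1$, and hence $t\ge2$.

\smallskip
\noindent\textbf{Case 2. $\ell\ge2$ and $h_2\ge1$.}
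A matching with $i\ge2$ edges contains one of the $b$ edges outside a fixed $k$-edge star, so $\nu_i\le bt^{i-1}$. By \eqref{eq:Y}, $Y(G)-Y(Q_m)=O(btd^{h-4})$. By Claim \ref{cl:X},
\[
X(Q_m)-X(G)\ge\frac b{3t}(t)_2E_2=\Omega(btd^{h-3}).
\]
Hence $I(G)<I(Q_m)$.

\smallskip
\noindent\textbf{Case 3. $\ell\ge2$ and $h_2=0$.}
Let $\sigma=\sum_u(k_u)_2/(t)_2$ be the proportion of pairs of edges of $J$ that share an outer vertex. For $2\le i\le t$, a random sequence of $i$ distinct edges of $J$ can form a matching only if its first two edges do not share an outer vertex. Thus $\nu_i\le(1-\sigma)\binom ti$, and \eqref{eq:Y} gives
\[
Y(G)\le\sigma Y(Q_m)+(1-\sigma)Y(R_m).
\]
For $3\le j\le k$, we have
\[
\sum_u(k_u)_j\le\sigma\,(t)_2\,(k-2)_{j-2}\le\sigma\,\frac{k-2}{t-2}\,(t)_j\le\sigma\Big(1-\frac bt\Big)(t)_j,
\]
and the sum vanishes for $j>k$. Since $\deg_Gu=k_u$ and $t=o(d)$, inequality \eqref{eq:X} yields $X(G)\le\sigma X(Q_m)$. Therefore
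\[
I(G)\le\sigma I(Q_m)+(1-\sigma)I(R_m)\le\max\{I(Q_m),I(R_m)\}.
\]

\smallskip
It remains to collect the conclusions. If $t=d-3$, then (c) is impossible, so $G$ is $Q_m$ or $T_m$, and \eqref{eq:tri} decides between them. This proves (i), and also (ii) and (iii) for this value of $t$. If $t\ne d-3$, then either $G=Q_m$ or one of the three cases of Step 5 applies, and (ii) and (iii) follow. \hfill$\square$

\section{Concluding remarks}

As in the spectral setting of \cite{FLZ}, deleting one edge at a time would not be enough. Take $H=K_3$ and $G=Q_m$ with $t=\lfloor3d/4\rfloor$. Every edge is used by at least $(\frac92-o(1))d$ embeddings, while $\psi'(m)=(3+o(1))d$. So the removal of any single edge increases the deficit. The removal of the vertex of degree $t$, however, reduces the deficit to zero.

The exceptional graph $T_m$ appears because the triangle and the three-edge star have the same number of pairs of adjacent edges. The same coincidence produces ties in the problem of maximizing the sum of the squares of the degrees \cite{AK,AFNW}. There is no such exception for the spectral radius, which $Q_m$ maximizes for every $m$ by a theorem of Rowlinson \cite{Ro}.

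Some lower bound on $m$ is necessary in our theorems. For $h\ge5$, there are graphs with $\binom{h-1}2$ edges that contain $C_h$, but $K_{h-1}$ is not one of them. Our proofs do not give an explicit threshold, and it would be interesting to find its order of growth in terms of $H$.

Two parts of Problem \ref{prob} remain open. For graphs with a component $K_2$, and for $r$-graphs with $r\ge3$, we obtain the exact value only when $m=\binom nr$. For other $m$, Theorem \ref{thm:stab} shows that every extremal $r$-graph is within $O(m^{1-1/r})$ edges of a clique, unless $H$ is a matching. What is left to determine is the best arrangement of these remaining edges.

\end{document}
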